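\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\field}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{One Polynomial Product and Fast Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Le Gall's upper bound $\omega<2.3728639$ on the exponent of
square matrix multiplication, over an arbitrary field. We write down two polynomials,
multiply their values on a grid and interpolate. The entries of many independent matrix
products then appear, exactly, among the coefficients of the result, and block recursion
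gives $\omega\le\log_2 5<7/3$. The construction merges ideas of Strassen and of OpenAI
into a single identity. Unlike the recent proofs based on these ideas, it needs no border
rank, no tensor powers and no symmetrization, and it assumes nothing beyond linear algebra.
\end{abstract}

\section{Introduction}
The exponent of square matrix multiplication over a field $\field$, written $\omega$, is
the infimum of the numbers $\tau$ for which $O(n^\tau)$ arithmetic operations suffice to
multiply two $n\times n$ matrices over~$\field$. Strassen obtained the first nontrivial
bound, $\omega<2.81$, in 1969~\cite{Strassen69}. He later introduced the laser method and
applied it to a tensor of border rank $q+1$ to prove $\omega<2.48$~\cite{Strassen87}.
Coppersmith and Winograd~\cite{CW90} reached $\omega<2.376$ with a modified tensor, whose
higher powers were then studied by Stothers~\cite{Stothers10} and Vassilevska
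Williams~\cite{Williams12}. In 2014 Le Gall analyzed its 32nd power and obtained the
following result.

\begin{theorem}[\cite{LeGall14}]\label{th:main}
Over every field, $\omega<2.3728639$.
\end{theorem}

His proof combines Sch\"onhage's asymptotic sum inequality~\cite{Schonhage81}, a general
lower bound on the value of a tensor (Theorem~4.1 in~\cite{LeGall14}, a tool that we
neither use nor reprove), and the numerical solution of many optimization problems.
Further computer-assisted refinements of the laser method lowered the bound to about
$2.371$; see~\cite{Li26} for references.

In 2026 OpenAI proved $\omega<2.258$~\cite{OpenAI26a} and then
$\omega\le 9/4$~\cite{OpenAI26b} over the complex numbers. The central new tool is a
lemma that separates tensors sharing one of their three sets of variables. The bound
$9/4$ has since been extended to all fields and reproved in several
ways~\cite{Amanov+26,Dogan+26,Li26,Pass26}. Theorem~\ref{th:main} requires only a part of
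this work: Li~\cite[Section~2]{Li26} and Amanov, van den Berg and
Zuiddam~\cite{Amanov+26} observed that the separation lemma, applied to Strassen's
tensor, already gives $\omega<2.322$. This is the simplest earlier proof of
Theorem~\ref{th:main} known to us. It produces approximate algorithms for rectangular
products, and relies on the asymptotic theory of tensors to turn them into a bound
on~$\omega$.

In this paper we prove Theorem~\ref{th:main}, in the stronger form $\omega\le\log_25$,
directly from the definition of~$\omega$. We use the entries of about $n$ pairs of
$n\times n$ matrices as the coefficients of two polynomials, given in
Eq.~(\ref{eq:fg}), and interpolate the product of these polynomials from about
$n^{1+\log_25}$ values. Two observations show that all the matrix products can be read
from the result.
\begin{itemize}
\item A term that mixes two different pairs of matrices lacks one of the variables. The
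grid is too small to recover such a term correctly, but this does no harm: its
interpolant lacks the same variable, and we only read monomials in which that variable
occurs.
\item Among the remaining terms, those that belong to a matrix product are exactly those
whose exponents lie on a paraboloid.
\end{itemize}
Since this algorithm is exact and the matrices are square, most steps of the earlier
proof have no counterpart, as Table~\ref{table:steps} shows.
Sections~\ref{sec:act}--\ref{sec:app} contain the whole argument and rely on no cited
result.

\begin{table}[h!]
\begin{center}
\caption{The steps of the proof of $\omega<2.322$ in \cite{Li26}, and their counterparts
here.}\label{table:steps}\vspace{3mm}
\begin{tabular}{|l|l|}
\hline
Ref.~\cite{Li26} & This paper\\
\hline
Border rank of Strassen's tensor and of its powers & \\
Border rank of truncated polynomial multiplication & one interpolation
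  (Proposition~\ref{prop:main})\\
Degeneration separating a shared set of variables & \\
\hline
Tensor power trick, to remove a constant factor & not needed\\
Conversion of approximate algorithms into exact ones & not needed\\
Symmetrization, from rectangular to square matrices & not needed\\
\hline
Cancellation of a tensor factor, and block recursion & one recursion
  (Lemma~\ref{lemma:rec})\\
\hline
\end{tabular}
\end{center}
\end{table}

Our contribution is the proof and not the bound, which is slightly weaker than the one
obtained from Strassen's tensor in~\cite{Amanov+26,Li26}. The ideas behind the two
observations also come from earlier work. Indexing by complementary supports is the
structure of the powers of Strassen's tensor~\cite{Strassen87}, and was put in an exact
group-theoretic form by Cohn, Kleinberg, Szegedy and Umans~\cite{Cohn+05}. Completing a
square in order to separate the products is the idea of the separation
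lemma~\cite[Proposition~3.1]{OpenAI26b}, where the square is the order of vanishing in a
degeneration. A variant by zeroing out variables appears in
\cite[Lemma~3.3]{OpenAI26a} (we follow the account of both in~\cite{Li26}), and variants
based on polynomial multiplication appear in~\cite{Amanov+26,Li26,Lu26,Pass26}. Here the
square is the exponent of an ordinary variable. We can afford this variable by using
vectors of large dimension, whose squared norms take few values. This device is due to
Behrend~\cite{Behrend46}, and Beker~\cite{Beker24} used it for a closely related
combinatorial problem.

\section{Algebraic Complexity Theory}\label{sec:act}
Throughout, $\field$ is an arbitrary field and $\K$ is its algebraic closure, which is
infinite. We need only one notion from algebraic complexity.

\begin{definition}
Let $A_1,\ldots,A_e$ and $B_1,\ldots,B_e$ be $n\times n$ matrices of distinct
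indeterminates. An \emph{$(e,n,r)$-scheme} consists of linear forms
$\varphi_1,\ldots,\varphi_r$ over $\K$ in the entries of $A_1,\ldots,A_e$, and linear
forms $\psi_1,\ldots,\psi_r$ over $\K$ in the entries of $B_1,\ldots,B_e$, such that
every entry of $A_1B_1,\ldots,A_eB_e$ is a $\K$-linear combination of
$\varphi_1\psi_1,\ldots,\varphi_r\psi_r$.
\end{definition}

The next lemma is Strassen's recursion run on batches of $e$ products. It is the most
elementary case of Sch\"onhage's inequality~\cite{Schonhage81}.

\begin{lemma}\label{lemma:rec}
Let $e\ge1$, $n\ge 2$ and $s>n^2$ be integers. If there is an $(e,n,r)$-scheme with
$r\le es$, then $\omega\le\log_n s$.
\end{lemma}
\begin{proof}
The constants of the scheme lie in a finite extension of $\field$. We compute in this
extension, where an addition or a multiplication costs $O(1)$ operations of $\field$.

Let $T_j$ be the cost of computing $e$ products of $n^j\times n^j$ matrices. For $j\ge1$,
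cut each matrix into an $n\times n$ array of blocks. The identities of the scheme are
bilinear, so they remain true when entries are replaced by blocks. They reduce the task
to $O(n^{2j})$ operations and at most $es$ products of blocks, which we compute in $s$
batches of $e$. Hence $T_j\le sT_{j-1}+O(n^{2j})$, and $s>n^2$ gives $T_j=O(s^j)$.
Padding with zeros up to the next power of $n$, we can thus multiply two
$\ell\times\ell$ matrices with $O(\ell^{\log_n s})$ operations.
\end{proof}

\section{Preliminaries and Notations}\label{sec:prelim}
For integer vectors $u$ and $v$ we write $u\cdot v$ for their inner product and
$\norm{u}^2=u\cdot u$. These are integers and will serve only as exponents, so the
characteristic of $\field$ plays no role. Our polynomials have coefficients in $\K$ and
may have negative exponents. For a list of variables $t=(t_1,\ldots,t_\ell)$ and
$c\in\Int^\ell$ we write $t^c=t_1^{c_1}\cdots t_\ell^{c_\ell}$.

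A \emph{box} is a product $E=E_1\times\cdots\times E_\ell$ of finite intervals of
integers, each containing $0$. A \emph{grid} for $E$ is a product
$\Omega=\Omega_1\times\cdots\times\Omega_\ell$ with
$\Omega_i\subseteq\K\setminus\{0\}$ and $|\Omega_i|=|E_i|$ for all $i$. Every box has a
grid, since $\K$ is infinite. We use interpolation in the following form.

\begin{lemma}\label{lemma:int}
Let $\Omega$ be a grid for a box $E$. For every polynomial $P$ in $t_1,\ldots,t_\ell$
there is a unique polynomial with exponents in $E$ that agrees with $P$ on $\Omega$,
called the \emph{interpolant} of $P$. Its coefficients are fixed linear combinations of
the values of $P$ on $\Omega$. A variable that does not occur in $P$ does not occur in
its interpolant.
\end{lemma}
\begin{proof}
The matrix that maps coefficients indexed by $E$ to values on $\Omega$ is the Kronecker
product of the matrices $(p^c)_{p\in\Omega_i,\,c\in E_i}$. Each of these is a Vandermonde
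matrix with rows multiplied by nonzero scalars, and is therefore invertible. This proves
the first two claims. If $t_i$ does not occur in $P$, interpolate $P$ in the other
variables. The result agrees with $P$ on $\Omega$, and has exponents in $E$ because
$0\in E_i$. By uniqueness it is the interpolant of $P$.
\end{proof}

\section{Application}\label{sec:app}
We now build a scheme from Lemma~\ref{lemma:int} and apply Lemma~\ref{lemma:rec} to it.

\subsection{Construction}
Let $d$ be a positive even integer, and set
\[
N=d^2,\qquad n=2^N,\qquad m=2^d,\qquad U=\{0,\ldots,m-1\}^d.
\]
Since $|U|=2^N$, we can label the subsets of $\{1,\ldots,N\}$ of size $N/2$ by distinct
vectors of $U$. Let $H\subseteq U$ be the set of labels, and let $S_h$ be the subset with
label $h$. For $h\in H$ define
\begin{align*}
I_h&=\{a\in\{0,1,2,3,4\}^N \mid a_i\neq 0 \text{ if and only if } i\in S_h\},\\
J_h&=\{b\in\{0,1,2,3,4\}^N \mid b_i\neq 0 \text{ if and only if } i\notin S_h\}.
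\end{align*}
Then $|I_h|=|J_h|=4^{N/2}=n=|U|$.

For each $h\in H$ we are given two $n\times n$ matrices $A_h$ and $B_h$. Index the
entries of $A_h$ by $I_h\times U$ and those of $B_h$ by $U\times J_h$. In the variables
$x=(x_1,\ldots,x_N)$, $y=(y_1,\ldots,y_d)$ and $z$, define
\begin{equation}\label{eq:fg}
f_h=\sum_{a\in I_h,\,u\in U}A_h[a,u]\;x^a\,y^{h+u}\,z^{\norm{h}^2+2h\cdot u},
\qquad
g_h=\sum_{v\in U,\,b\in J_h}B_h[v,b]\;x^b\,y^{-v}\,z^{-2h\cdot v}.
\end{equation}
Our two polynomials are $f=\sum_{h\in H}f_h$ and $g=\sum_{h\in H}g_h$.

Let $E$ be the box in which the exponent of each $x_i$ lies in $[0,4]$, that of each
$y_i$ in $[-m,2m)$, and that of $z$ in $[-dm^2,3dm^2)$. Fix a grid $\Omega$ for $E$. Its
size is
\begin{equation}\label{eq:size}
|\Omega|=5^N\cdot(3m)^d\cdot 4dm^2=4d\cdot 12^d\cdot 5^N\cdot n.
\end{equation}

\subsection{Analyzing the product}
The product $fg$ can have degree eight in $x_i$, so it differs in general from its
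interpolant. The interpolant nevertheless contains everything we need.

\begin{proposition}\label{prop:main}
For all $k\in H$, $a\in I_k$ and $b\in J_k$, the coefficient of
$\mu=x^{a+b}\,y^k\,z^{\norm{k}^2}$ in the interpolant of $fg$ is $(A_kB_k)[a,b]$.
\end{proposition}
\begin{proof}
Interpolation is linear, so we may treat each product $f_hg_{h'}$ separately.

Suppose first that $h\ne h'$. The sets $S_h$ and $S_{h'}$ are distinct and of equal size,
so there is an index $i\in S_{h'}\setminus S_h$. The variable $x_i$ occurs neither in
$f_h$ nor in $g_{h'}$, and by Lemma~\ref{lemma:int} it does not occur in the interpolant
of $f_hg_{h'}$. It does occur in $\mu$, because all coordinates of $a+b$ are nonzero.
This product thus contributes nothing.

Now consider $f_hg_h$. It is the sum, over $a'\in I_h$, $b'\in J_h$ and $u,v\in U$, of
the terms
\[
A_h[a',u]\,B_h[v,b']\;x^{a'+b'}\,y^{h+w}\,z^{c},
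\]
where $w=u-v$ and
\begin{equation}\label{eq:square}
c=\norm{h}^2+2h\cdot w=\norm{h+w}^2-\norm{w}^2.
\end{equation}
These exponents lie in $E$. Indeed, $a'$ and $b'$ have disjoint supports, we have
$0\le h_i<m$ and $|w_i|<m$ for all $i$, and the two expressions in Eq.~(\ref{eq:square})
give $c<3dm^2$ and $c>-dm^2$, respectively. Hence $f_hg_h$ is its own interpolant.

The monomial of the term above equals $\mu$ if and only if $h+w=k$, $c=\norm{k}^2$ and
$a'+b'=a+b$. By Eq.~(\ref{eq:square}), the first two conditions hold exactly when $w=0$
and $h=k$. The third, read on $S_k$ and on its complement, then says that $a'=a$ and
$b'=b$. The coefficient of $\mu$ is therefore $\sum_{u\in U}A_k[a,u]\,B_k[u,b]$.
\end{proof}

\subsection{Derivation of the upper bound on $\omega$}
\begin{proof}[Proof of Theorem \ref{th:main}]
For each point $p\in\Omega$, the value $f(p)$ is a linear form in the entries of the
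matrices $A_h$, and $g(p)$ is a linear form in the entries of the matrices $B_h$. By
Proposition~\ref{prop:main} and Lemma~\ref{lemma:int}, every entry of every $A_hB_h$ is a
fixed linear combination of the products $f(p)g(p)$. These forms are thus an
$(|H|,n,|\Omega|)$-scheme.

We have $|H|=\binom{N}{N/2}\ge n/(N+1)$, since this is the largest of $N+1$ binomial
coefficients with sum~$n$. Eq.~(\ref{eq:size}) then gives $|\Omega|\le |H|\,s$ for
\[
s=4d(N+1)\cdot12^d\cdot5^N>4^N=n^2.
\]
By Lemma~\ref{lemma:rec},
\begin{equation}\label{eq:final}
\omega\le\log_n s=\log_25+\frac{d\log_2 12+\log_2\bigl(4d(d^2+1)\bigr)}{d^2}.
\end{equation}
Letting $d$ grow, we obtain $\omega\le\log_25$. Finally $5^3<2^7$, so
$\omega<7/3<2.3728639$.
\end{proof}

\noindent\textbf{Remark.}
A single scheme is enough for Theorem~\ref{th:main}. For $d=100$, the inequalities
$12^5<2^{18}$ and $400\cdot 10001<2^{22}$ turn Eq.~(\ref{eq:final}) into
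$\omega<7/3+0.0382<2.3716$.

\end{document}
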